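\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}[1]{{\mathbf 1}_{\{#1\}}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the large interaction asymptotics of the free energy density of the centered random field Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Collin \cite{C24} showed that the free energy density of the Ising chain with interaction $J$, in a centered i.i.d.\ field of variance $\vartheta^2$, is equivalent to $\vartheta^2/(2J)$ as $J\to\infty$, and he bounded the error under several moment assumptions. We give an elementary proof, which consists in testing the stationarity of the effective field against a square and an absolute value. It needs only a finite variance and improves all the error bounds of \cite{C24}. In particular, the error is $O(J^{-2})$ whenever the field has a third moment.
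\\[.3cm]\textbf{AMS subject classifications (2010 MSC):} 60K37, 82B44, 60K35
\\[.3cm]\textbf{Keywords:} random field Ising chain, Lyapunov exponent, stationary Markov chain
\end{abstract}

\section{Introduction}

Let $h=(h_n)_{n\ge 0}$ be i.i.d.\ real random variables with law $\mu$. Throughout the article we assume that
\[
\bbE[h_0]=0\,,\qquad \vartheta^2:=\bbE[h_0^2]\in(0,\infty)\,.
\]
Given $J>0$, $N\ge1$ and boundary spins $a,b\in\{-1,+1\}$, the Random Field Ising Chain (RFIC) has partition function
\begin{equation}\label{eq:Z}
Z_N^{a,b}:=\sum_{\substack{\sigma\in\{-1,+1\}^{\{0,\dots,N\}}\\ \sigma_0=a,\ \sigma_N=b}}
\exp\Big(-2J\sum_{n=1}^N\1{\sigma_n\ne\sigma_{n-1}}+\sum_{n=1}^N\sigma_nh_n\Big)\,.
\end{equation}
Its free energy density is the almost sure limit
\begin{equation}\label{eq:F}
F_\mu(J):=\lim_{N\to\infty}\frac1N\log Z_N^{a,b}\,,
\end{equation}
which exists by the subadditive ergodic theorem, is deterministic and does not depend on $(a,b)$. Our purpose is to give a short proof that
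\begin{equation}\label{eq:aim}
F_\mu(J)\sim\frac{\vartheta^2}{2J}\,,\qquad\text{as }J\to\infty\,,
\end{equation}
with error bounds.

The proof has two steps. We first write $F_\mu(J)$ as an expectation for a stationary Markov chain, the effective field, and observe that this field falls in any unit interval with probability $O(F_\mu(J))$. We then express that the second moment of the field does not change in one step. This gives an exact formula for $\vartheta^2-2JF_\mu(J)$, whose terms are controlled by the first step.

The tails of $\mu$ enter only through
\[
\omega(J):=\bbE\big[h_0^2\min(1,|h_0|/J)\big]\,,
\]
which tends to $0$ as $J\to\infty$ by dominated convergence. Constants in $O(\cdot)$ may depend on $\mu$.

\begin{theo}[Disorder with finite variance]\label{th:main}
As $J\to\infty$,
\[
\frac{\vartheta^2}{2J}+O\Big(\frac{\omega(J)}{J}\Big)\le F_\mu(J)\le\frac{\vartheta^2}{2J}+O\Big(\frac1{J^2}\Big)\,.
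\]
In particular, \eqref{eq:aim} holds.
\end{theo}

\begin{theo}[Disorder with higher moments]\label{th:moments}
If $\bbE[|h_0|^p]<\infty$ for some $p\in[2,3]$, then, as $J\to\infty$,
\[
\frac{\vartheta^2}{2J}+O\Big(\frac1{J^{p-1}}\Big)\le F_\mu(J)\le\frac{\vartheta^2}{2J}+O\Big(\frac1{J^2}\Big)\,.
\]
In particular, $F_\mu(J)=\frac{\vartheta^2}{2J}+O(J^{-2})$ for every $\mu$ with a third moment.
\end{theo}

Theorem \ref{th:moments} contains Theorems 1, 2 and 3 of \cite{C24}. The error terms obtained there are listed below.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
disorder & lower bound in \cite{C24} & upper bound in \cite{C24}\\ \hline
Gaussian & $(\log J)^{1/2}J^{-2}$ & $(\log J)^{1/2}J^{-2}$\\
exponential moments & $(\log J)^{1/3}J^{-4/3}$ & $(\log J)^{1/3}J^{-4/3}$\\
$L^p$, $p\ge3$ & $(\log J)^{1/3}J^{-4/3}$ & $J^{-\frac{4p}{3p+2}}$\\
$L^p$, $2\le p<3$ & $(\log J)^{\frac{p-1}{2p}}J^{-\frac{2(p-1)}p}$ & $J^{-\frac{2p(p-1)}{p^2+p-1}}$
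\end{tabular}
\end{center}
The lower left entry is replaced by $J^{-(p-1)}$, which is smaller because $2/p\le1$. Every other entry is replaced by $J^{-2}$.

The function $F_\mu$ is convex, since $\log Z_N^{a,b}$ is convex in $J$, and $-\frac12F_\mu'(J)$ is the limiting density of spin flips (see \cite[Section 1]{C24}). The argument of \cite[Corollary 4]{C24} now gives the following sharper form of that corollary, in which $F_\mu'$ may be read as either one-sided derivative.

\begin{cor}\label{th:cor}
As $J\to\infty$,
\[
-\frac12F_\mu'(J)=\frac{\vartheta^2}{4J^2}+O\Big(\frac{\sqrt{\omega(J)}}{J^2}\Big)\,.
\]
\end{cor}

\begin{proof}
Since $\omega$ is non-increasing and $J\omega(J)$ is non-decreasing, Theorem \ref{th:main} gives $F_\mu(J')=\frac{\vartheta^2}{2J'}+O(\omega(J)/J)$, uniformly in $J'\ge J/2$. Hence, for $0<t\le J/2$,
\[
\frac{F_\mu(J\pm t)-F_\mu(J)}{\pm t}=-\frac{\vartheta^2}{2J^2}+O\Big(\frac t{J^3}+\frac{\omega(J)}{Jt}\Big)\,.
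\]
By convexity $F_\mu'(J)$ lies between these two quotients. Take $t=J\sqrt{\omega(J)}$.
\end{proof}

\bigskip

We now compare with earlier work. Giacomin and Greenblatt \cite{GG} proved that $F_\mu(J)=\kappa_1/(2J+\kappa_2)$ up to an exponentially small error, for laws with exponential moments and a uniformly H\"older density. The value $\kappa_1=\vartheta^2$ was found in \cite{C24}, using an exactly solvable continuum model, a coarse-graining and a quantitative central limit theorem. That proof yields \eqref{eq:aim} when $\mu$ has a moment of order $p>(3+\sqrt5)/2$.

Three other proofs have appeared since.
\begin{itemize}
\item De Moor, Sadel and Schulz-Baldes \cite{DSS} treat a wider class of random matrices, with bounded disorder, and obtain an error $O((\log J)^3J^{-2})$. They approximate the invariant measure by means of renewal theory and optional stopping.
\item Collin, Giacomin, Greenblatt and Hu \cite{CGGH} extend the expansion of \cite{GG}, with a polynomial error, to laws having a moment of order $p>5$ and a convolution power with a density. They approximate the invariant measure using ladder processes, and recover $\kappa_1=\vartheta^2$ in an appendix.
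\item Collin \cite{C25} proves \eqref{eq:aim} assuming only a finite variance, and identifies $\kappa_2$ under the hypotheses of \cite{CGGH}. He describes a configuration of maximal energy through the extrema of the random walk with increments $h_n$, and then estimates the contribution of the nearby configurations.
\end{itemize}
Thus \eqref{eq:aim} itself is known in the generality of Theorem \ref{th:main}. What we add is the proof and the error bounds. We do not recover $\kappa_2$ or the finer expansions of \cite{GG,CGGH,C25}.

The Markov chain of Section \ref{sec:field} and the formula in Lemma \ref{th:stat} are standard; see \cite{DH} and \cite[Section 2.1]{CGGH}. The closest precedent for our argument in this model is \cite{DSS}, where a coboundary is added to the integrand of that formula before the approximate invariant measure is inserted. We also add a coboundary, but we never need to approximate the invariant measure. Squaring a stationary recursion is a classical device in queueing theory, used by Kingman \cite{K}. The loss rate of a process reflected at two barriers is a zero temperature analogue of $F_\mu$, and exact formulas and asymptotics of the form \eqref{eq:aim} are known for it \cite{AP,AA,AAGP}. Lemma \ref{th:spread} is a discrete version of the usual bound on local times by Tanaka's formula.

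\section{The stationary effective field of the RFIC}\label{sec:field}

In this section $J>0$ is fixed, and we write $\Gamma:=2J$ and $F:=F_\mu(J)$. Set
\[
s(u):=\log(1+e^u)\,,\qquad
f(x):=\log\frac{e^x+e^{-\Gamma}}{1+e^{x-\Gamma}}=x-s(x-\Gamma)+s(-x-\Gamma)\,.
\]
The function $f$ is continuous and takes its values in $[-\Gamma,\Gamma]$. Hence the Markov kernel that sends $y$ to the law of $f(y+2h_0)$ is a Feller kernel on this compact interval. It therefore has an invariant probability: any weak limit point of the Ces\`aro averages of its iterates is one. Let $Y$ have this law and be independent of $h$, and define
\[
X:=Y+2h_0\,,\qquad A:=s(X-\Gamma)\,,\qquad B:=s(-X-\Gamma)\,.
\]
We call $X$ the effective field. The variables $X$, $A$, $B$ are square integrable, $A$ and $B$ are positive, $|Y|\le\Gamma$, and invariance means that
\begin{equation}\label{eq:inv}
f(X)=X-A+B\quad\text{has the same law as}\quad Y\,.
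\end{equation}

\begin{lem}\label{th:stat}
We have $\bbE[A]=\bbE[B]=F$.
\end{lem}

\begin{proof}
Put $Z_0^{a,b}:=\1{a=b}$ and $W_n^b:=e^XZ_n^{+,b}+Z_n^{-,b}$. Summing over $\sigma_{n-1}$ in \eqref{eq:Z} gives
\[
W_n^b=e^{bh_n}\big(W_{n-1}^b+e^{-\Gamma}W_{n-1}^{-b}\big)\,,\qquad n\ge1\,.
\]
Therefore $X_n:=\log(W_n^+/W_n^-)$ satisfies $X_0=X$ and $X_n=f(X_{n-1})+2h_n$. By \eqref{eq:inv} it is a stationary Markov chain. The same recursion gives
\[
\frac1N\log W_N^-=\frac1N\sum_{n=1}^N\big(s(X_{n-1}-\Gamma)-h_n\big)\,.
\]
The left-hand side tends to $F$ almost surely, by \eqref{eq:F}. By Birkhoff's theorem the right-hand side converges in $L^1$, and its mean is $\bbE[A]$. So $\bbE[A]=F$. Taking means in \eqref{eq:inv} and using $\bbE[X]=\bbE[Y]$, we get $\bbE[B]=\bbE[A]$.
\end{proof}

The next lemma is all the information we need on the law of the field. Let $m:=\bbE|h_0|>0$ and $K:=2/m+2/m^2$.

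\begin{lem}\label{th:spread}
For every interval $I$ of length $\ell$, both $\bbP[Y\in I]$ and $\bbP[X\in I]$ are at most $KF(1+\ell)$.
\end{lem}

\begin{proof}
For $y\in\bbR$, the quantity $\bbE|y+2h_0|$ is at least $|y|$ by Jensen's inequality, and at least $2m-|y|$ by the triangle inequality. Thus
\[
\bbE|y+2h_0|-|y|\ge m\,\1{|y|\le m/2}\,.
\]
Fix $t\in\bbR$ and apply this with $y=Y-t$. By \eqref{eq:inv} and Lemma \ref{th:stat},
\begin{align*}
m\,\bbP\big[|Y-t|\le m/2\big]&\le\bbE|X-t|-\bbE|Y-t|\\
&=\bbE\big[|X-t|-|X-A+B-t|\big]\le\bbE[A+B]=2F\,.
\end{align*}
Covering $I$ by at most $1+\ell/m$ intervals of length $m$ proves the bound for $Y$. The bound for $X=Y+2h_0$ follows by conditioning on $h_0$.
\end{proof}

\section{Comparison of the free energy density with the variance of the disorder}

The idea of this section is as follows. Adding $2h_0$ to $Y$ raises its second moment by $4\vartheta^2$, and applying $f$ must lower it by the same amount. Now $f$ pushes the field towards the origin by $2F$ on average, and it does so mostly near $\pm\Gamma$, where the square has slope $\pm2\Gamma$. So we expect $4\vartheta^2\approx 2\Gamma\cdot2F$.

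\subsection{The second moment of the effective field}

\begin{lem}\label{th:square}
There is a constant $C$, depending only on $m$, such that for every $J>0$,
\[
\Big|\,\vartheta^2-\Gamma F-\tfrac14\,\bbE\big[(|X|-\Gamma)_+^2\big]\Big|\le CF\,.
\]
\end{lem}

\begin{proof}
Since $h_0$ is centered and independent of $Y$, \eqref{eq:inv} gives
\[
4\vartheta^2=\bbE[X^2]-\bbE[Y^2]=\bbE\big[2X(A-B)-(A-B)^2\big]\,.
\]
Subtract $4\Gamma F=2\Gamma\,\bbE[A+B]$. With $\rho(u):=2us(u)-s(u)^2$, we obtain the identity
\begin{equation}\label{eq:identity}
4(\vartheta^2-\Gamma F)=\bbE\big[\rho(X-\Gamma)\big]+\bbE\big[\rho(-X-\Gamma)\big]+2\,\bbE[AB]\,.
\end{equation}
As $\min(A,B)\le s(-\Gamma)\le1$, we have $0\le\bbE[AB]\le\bbE[A+B]=2F$.

Next we replace $\rho(u)$ by $u_+^2$. Write $s(u)=u_++d$, where $d:=\log(1+e^{-|u|})\le e^{-|u|}$. Then $u_+^2-\rho(u)$ equals $d^2$ if $u\ge0$, and $2|u|d+d^2$ if $u<0$. In both cases
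\[
0\le u_+^2-\rho(u)\le(2|u|+1)e^{-|u|}\,.
\]
Let $U$ be either $X-\Gamma$ or $-X-\Gamma$. By Lemma \ref{th:spread}, $U$ falls in each interval $[k,k+1)$ with probability at most $2KF$, so
\[
0\le\bbE\big[U_+^2-\rho(U)\big]\le 2KF\sum_{k\in\bbZ}(2|k|+3)e^{1-|k|}\,.
\]
The series converges, and $(X-\Gamma)_+^2+(-X-\Gamma)_+^2=(|X|-\Gamma)_+^2$. The lemma now follows from \eqref{eq:identity}.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:moments}}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Lemma \ref{th:square} gives $\Gamma F\le\vartheta^2+CF$. Hence, for $2J>C$,
\begin{equation}\label{eq:upper}
F\le\frac{\vartheta^2}{2J-C}=\frac{\vartheta^2}{2J}+O\Big(\frac1{J^2}\Big)\,.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}]
Since $|Y|\le\Gamma$, the overshoot $(|X|-\Gamma)_+$ is at most $2|h_0|$, and it vanishes unless $Y$ lies in $[\Gamma-2|h_0|,\Gamma]$ or in $[-\Gamma,-\Gamma+2|h_0|]$. Conditioning on $h_0$ and using Lemma \ref{th:spread}, we find
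\[
\tfrac14\,\bbE\big[(|X|-\Gamma)_+^2\big]\le\bbE\Big[h_0^2\min\big(1,\,2KF(1+2|h_0|)\big)\Big]\,.
\]
By \eqref{eq:upper}, $F=O(1/J)$, so the right-hand side is $O(1/J+\omega(J))$. Moreover $\omega(J)\ge\omega(1)/J$ for $J\ge1$, and $\omega(1)>0$. Thus Lemma \ref{th:square} yields $\vartheta^2-2JF=O(\omega(J))$, and we divide by $2J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moments}]
For $p\in[2,3]$ and $z>0$ we have $\min(1,z)\le z^{p-2}$. Hence $\omega(J)\le\bbE[|h_0|^p]\,J^{2-p}$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{rem}
The exponent $p-1$ cannot be increased when $p<3$. Indeed, $|X|\ge2|h_0|-\Gamma$, so Lemma \ref{th:square} and \eqref{eq:upper} also give
\[
\vartheta^2-2JF_\mu(J)\ge\bbE\big[(|h_0|-2J)_+^2\big]+O(1/J)\,.
\]
Suppose that $\bbP[|h_0|>x]$ is of order $x^{-q}$ as $x\to\infty$, with $p<q<3$. Then this expectation and $\omega(J)$ are both of order $J^{2-q}$, so $\frac{\vartheta^2}{2J}-F_\mu(J)$ is of exact order $J^{1-q}$, and $q$ may be taken arbitrarily close to $p$.

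It is asked in \cite[Section 1.2]{CGGH} whether $J^2\big|F_\mu(J)-\frac{\vartheta^2}{2J}\big|$ can be unbounded as $J\to\infty$ for laws without a fifth moment. We see that this happens for some laws with a moment of any prescribed order $p<3$, and for no law with a third moment.
\end{rem}

\end{document}
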